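\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A Short Proof of the Approximation Scheme for\\ Generalized Binary Search in Weighted Trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A target is hidden at a node of an $n$-node tree. Querying a node has a known non-negative cost and reveals the direction towards the target. Dereniowski, Kosowski, Uzna\'nski and Zou proved that a search strategy whose worst-case cost is within a factor $1+\eps$ of the optimum can be computed in time $n^{O(\log n/\eps^2)}$, for any $0<\eps<1$.

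We give a short, self-contained proof of this theorem, with the smaller running time $n^{O(\log n/\eps)}$. We let a query be paid for in advance, in installments, out of a fixed budget per box of time. Optimal payment schedules are found by an elementary dynamic program, and they lose only a logarithmic number of boxes against the optimal strategy. As in the original work, a polynomial-time $O(\sqrt{\log n})$-approximation follows.
\end{abstract}

\section{Introduction}

Binary search locates a hidden node of a path by asking on which side of a chosen node it lies. In the \emph{weighted tree search problem}, the path becomes a tree and each node has its own query cost. A query to $v$ either finds the target at $v$ or identifies the component of $T-v$ that contains it. We look for an adaptive strategy that minimizes the total cost of the queries for the worst target.

The problem is strongly NP-hard, and the main positive result is the quasi-polynomial time approximation scheme (QPTAS) of Dereniowski, Kosowski, Uzna\'nski and Zou~\cite{DKUZ}. This work gives a simpler proof of that result. Table~\ref{tab:res} shows the context.

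\begin{table}[htb]
\centering\small
\caption{Node search in trees. The bound quoted from~\cite{DKUZ} is the one stated and proved in its main theorem (its summary table shows $\eps$ in place of $\eps^2$).}
\label{tab:res}
\begin{tabular}{llll}
\toprule
\emph{Weights} & \emph{Ratio} & \emph{Time} & \emph{Reference}\\
\midrule
uniform & exact & $O(n)$ & \cite{OP,Sch}\\
arbitrary & exact & strongly NP-hard & \cite{DN}\\
arbitrary & $1+\eps$ & $n^{O(\log n/\eps^2)}$ & \cite{DKUZ}\\
arbitrary & $1+\eps$ & $n^{O(\log n/\eps)}$ & Theorem~\ref{thm:qptas}\\
arbitrary & $O(\sqrt{\log n})$ & polynomial & \cite{DKUZ}, reproved in Theorem~\ref{thm:sqrt}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{State-of-the-Art}

\subparagraph{The node-query model.}
With uniform weights the problem is equivalent to vertex ranking~\cite{IRV,OP,Sch}. Constant ratios are known for monotonic weights~\cite{DW}. A parametrized algorithm for a wider class of weights calls the QPTAS as a subroutine~\cite{Sz25}. For a recent overview see~\cite{Sz26}.

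\subparagraph{The edge-query model.}
When edges are queried instead of nodes, the ratio $O(\log n)$ of~\cite{D06} was improved in~\cite{CJLV} and then in~\cite{CKLPV}. This variant reduces to the node variant by subdividing edges~\cite{DKUZ}.

\subparagraph{Relation to earlier proofs.}
The only earlier proof of the QPTAS known to us is that of~\cite{DKUZ}. We take from it the division of time into boxes, the rounding of weights, the dynamic program over the loads of boxes, and the search for the smallest feasible box size.

In~\cite{DKUZ}, the output of the dynamic program may lose time at every cheap query that is answered `down'. The proof therefore treats heavy and light nodes separately, works with a modified cost, shows that its query sequences are stable, and interleaves them with a second strategy built on a contracted tree.

We need none of these steps. In our schedules a node keeps its neighbors connected until the end of the box in which it is paid off, so a schedule gives a strategy with no loss. The logarithmic loss appears only in the analysis, where we delay an optimal strategy by one box each time its set of candidates halves. Counting halvings is the idea behind heavy path decomposition~\cite{ST}. Our schedules can be seen as a weighted form, with installments, of the $c$-vertex-rankings of Zhou, Nagai and Nishizeki~\cite{ZNN}.

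\subsection{Organization of the Paper}

Section~\ref{sec:prelim} defines strategies and schedules, and turns a schedule into a strategy. Section~\ref{sec:results} derives the QPTAS from two propositions: short schedules exist (proved in Section~\ref{sec:exist}) and can be computed (proved in Section~\ref{sec:dp}). Section~\ref{sec:sqrt}, which is not needed for the QPTAS, derives the polynomial-time approximation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Query Model}

Let $T=(V,E,w)$ be a tree with $n\ge2$ nodes and weights $w\colon V\to\mathbb R_{\ge0}$. Subtrees are connected, and we identify them with their node sets. Logarithms are binary. Arithmetic on weights is counted at unit cost; for rational weights written in binary, running times grow by a factor polynomial in the input length.

A query to $v$ costs $w(v)$. The \emph{candidates} are the nodes that could be the target given the replies so far. They form a subtree, and the search ends when only one is left. The reply to a query at a non-candidate is known in advance, so we assume that only candidates are queried. In particular, no search queries a node twice.

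\subsection{Search Strategies}

A \emph{strategy} is a decision tree that chooses each query from the previous replies. Its \emph{cost} is the maximum, over all targets, of the total weight of the queried nodes. The minimum cost of a strategy is $\OPT(T)$.

Fix a strategy. A node $v$ is queried in at most one place of the decision tree: such a place lies on the search for the target $v$, and that search ends there. So for each queried node $v$ we can define
\begin{itemize}
\item $X(v)$, the set of candidates just before the query to $v$, which is also the set of targets whose search queries $v$;
\item $t(v)$, the total cost of the queries that precede it.
\end{itemize}

\begin{observation}\label{obs:first}
Every subtree $C$ with at least two nodes contains a queried node $r$ with $C\subseteq X(r)$.
\end{observation}
\begin{proof}
Until a node of $C$ is queried, all targets in $C$ receive the same replies, so their common search cannot end.
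\end{proof}

\begin{observation}\label{obs:mu}
Let $\mu=\max_{uv\in E}\min\{w(u),w(v)\}$. Then $\mu\le\OPT(T)\le n\mu$.
\end{observation}
\begin{proof}
For the lower bound, apply Observation~\ref{obs:first} to an edge attaining $\mu$. For the upper bound, always query a cheapest candidate. Its weight is at most $\mu$, because the candidates span an edge.
\end{proof}

If $\mu=0$, the strategy in this proof is optimal, so we assume $\mu>0$.

\subsection{Strategies Based on Payment Schedules}

Suppose that the weights are positive integers, and let $L$ and $b$ be positive integers. Assign to each node $v$ a \emph{deadline} $d(v)\in\{1,\dots,L\}\cup\{\infty\}$ and \emph{payments} $p_1(v),\dots,p_L(v)\in\{0,\dots,b\}$, one for each of $L$ \emph{boxes} of time. Let $F_i$ be the forest induced by the nodes with $d(v)\ge i$. The assignment is an \emph{$(L,b)$-schedule} if:
\begin{enumerate}
\item[(S1)] every node with a finite deadline is paid for on time: $\sum_{i\le d(v)}p_i(v)\ge w(v)$;
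\item[(S2)] for every $i\le L$, every component $C$ of $F_i$ stays within budget: $\sum_{v\in C}p_i(v)\le b$;
\item[(S3)] every edge has an endpoint with a finite deadline.
\end{enumerate}

\begin{lemma}\label{lem:sound}
Given an $(L,b)$-schedule, the strategy that always queries a candidate with the earliest deadline has cost at most $Lb$.
\end{lemma}
\begin{proof}
Fix a target $x$ and let $Q$ be the set of nodes queried in its search. Let $C_i$ be the component of $F_i$ containing $x$, or the empty set if $d(x)<i$. When $v\in Q$ is queried, the candidates span an edge, so $d(v)\le L$ by (S3). They also form a subtree of $F_{d(v)}$ containing both $v$ and $x$. Hence $v\in C_i$ for all $i\le d(v)$. By (S1) and (S2),
\[
\sum_{v\in Q}w(v)\le\sum_{v\in Q}\sum_{i\le d(v)}p_i(v)\le\sum_{i=1}^{L}\sum_{v\in C_i}p_i(v)\le Lb.\qedhere
\]
\end{proof}

\section{The Results}\label{sec:results}

\subsection{\texorpdfstring{$(1+\eps)$-Approximation in $n^{O(\log n/\eps)}$ Time}{The Approximation Scheme}}

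The scheme rests on two facts about trees with positive integer weights.

\begin{proposition}\label{pro:exist}
If $L\ge\OPT(T)/b+\log n$, then $T$ has an $(L,b)$-schedule.
\end{proposition}

\begin{proposition}\label{pro:dp}
In time $n(b+1)^{O(L)}$ one can find an $(L,b)$-schedule of $T$ or determine that none exists.
\end{proposition}

Now let $T$ have arbitrary weights and let $0<\eps<1$. Put
\[
k=\lceil\log n\rceil+1,\qquad m=\lceil 2k/\eps\rceil,\qquad L=m+k,\qquad \gamma=\frac{\eps\mu}{2L},
\]
so that $L/m\le1+\eps/2$. For $\omega>0$, let $T^\omega$ be the tree $T$ with the positive integer weights
\[
w^\omega(v)=\lfloor n\,w(v)/\omega\rfloor+1 .
\]

\subparagraph{The algorithm.}
For $\omega=\gamma,2\gamma,3\gamma,\dots$, use Proposition~\ref{pro:dp} to look for an $(L,n)$-schedule of $T^\omega$. At the first success, output the strategy of Lemma~\ref{lem:sound}.

\subparagraph{The analysis.}
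A search makes at most $n$ queries, so $\OPT(T^\omega)\le n\,\OPT(T)/\omega+n$. Whenever $\omega\ge\OPT(T)/m$, this gives
\[
\OPT(T^\omega)/n+\log n\le m+1+\log n\le L,
\]
and a schedule exists by Proposition~\ref{pro:exist}. The algorithm therefore stops with $\omega\le\OPT(T)/m+\gamma$.

The output strategy costs at most $Ln$ in $T^\omega$. Since $w\le(\omega/n)\,w^\omega$ and $\mu\le\OPT(T)$, its cost in $T$ is at most
\[
L\omega\le\frac Lm\,\OPT(T)+L\gamma\le\Bigl(1+\frac\eps2\Bigr)\OPT(T)+\frac{\eps\mu}2\le(1+\eps)\,\OPT(T).
\]
Since $\OPT(T)\le n\mu$, there are at most $n\mu/(m\gamma)+1\le3n/\eps+1$ iterations. Each takes time $n^{O(L)}$, and $L=O(\log n/\eps)$. We have obtained the main theorem.

\begin{theorem}\label{thm:qptas}
For every $0<\eps<1$ and every weighted tree $T$, a search strategy of cost at most $(1+\eps)\,\OPT(T)$ can be computed in time $n^{O(\log n/\eps)}$, and hence in time $n^{O(\log n/\eps^2)}$.\qed
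\end{theorem}

The strategy is described by its $n$ deadlines, from which each query is found in linear time.

\subsection{\texorpdfstring{Extension: $O(\sqrt{\log n})$-Approximation in Polynomial Time}{Extension: Polynomial Time}}

On a tree with $2^{O(\sqrt{\log n})}$ nodes and with $\eps$ fixed, the scheme runs in time polynomial in $n$. Applying it repeatedly to small auxiliary trees gives the second result of~\cite{DKUZ}.

\begin{theorem}\label{thm:sqrt}
A search strategy of cost $O(\sqrt{\log n})\cdot\OPT(T)$ can be computed in polynomial time.
\end{theorem}

\section{Proof of Proposition~\ref{pro:exist}: Delaying an Optimal Strategy}\label{sec:exist}

We lay out an optimal strategy on the time axis and cut the axis into boxes of length $b$. If a query ends inside a box, all the branches below it compete for the rest of that box. At most one of them keeps more than half of the candidates, and we make the others wait.

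Fix an optimal strategy. For each queried node $v$, put
\[
h(v)=\Bigl\lfloor\log\frac n{|X(v)|}\Bigr\rfloor,\qquad s(v)=t(v)+b\,h(v),\qquad I(v)=\bigl(s(v),\,s(v)+w(v)\bigr].
\]
Since $t(v)+w(v)\le\OPT(T)$ and $0\le h(v)\le\log n$, we have $I(v)\subseteq(0,Lb]$. Let $p_i(v)$ be the length of the part of $I(v)$ in the box $((i-1)b,\,ib]$, and let $d(v)$ be the last $i$ with $p_i(v)>0$. Nodes that are never queried get deadline $\infty$ and zero payments.

Condition (S1) holds by construction, and (S3) is Observation~\ref{obs:first} applied to an edge. It remains to check (S2). If some search queries $u$ before $v$, then $X(v)\subseteq X(u)$ and $t(v)\ge t(u)+w(u)$, so
\begin{equation}\label{eq:gap}
s(v)-\bigl(s(u)+w(u)\bigr)\ \ge\ b\,\bigl(h(v)-h(u)\bigr)\ \ge\ 0 .
\end{equation}

Let $C$ be a component of $F_i$. We may assume $|C|\ge2$, as a single payment is at most $b$. By Observation~\ref{obs:first}, there is a queried node $r\in C$ with $C\subseteq X(r)$. Let $P=\{v\in C: p_i(v)>0\}$. We claim that
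\begin{equation}\label{eq:half}
X(v)\subseteq X(r)\quad\text{and}\quad |X(v)|>|X(r)|/2\qquad\text{for all }v\in P.
\end{equation}
This is clear for $v=r$. For $v\ne r$, the search for the target $v$ queries $r$ and later $v$, which gives the inclusion. Moreover, $s(r)+w(r)>(i-1)b$ because $d(r)\ge i$, and $s(v)<ib$ because $p_i(v)>0$. So for $u=r$ the left side of~\eqref{eq:gap} is less than $b$. This forces $h(v)=h(r)$, and hence $|X(r)|/|X(v)|<2$, proving the claim.

By~\eqref{eq:half}, for any two distinct $u,v\in P$ the sets $X(u)$ and $X(v)$ share a target. The search for this target queries both $u$ and $v$, so $I(u)$ and $I(v)$ are disjoint by~\eqref{eq:gap}. The payments $p_i(v)$, $v\in P$, are thus the lengths of disjoint parts of one box, and their sum is at most $b$.\qed

\section{Proof of Proposition~\ref{pro:dp}: Computing a Schedule}\label{sec:dp}

Consider an $(L,b)$-schedule of a tree with root $v$. Its \emph{profile} is $(d(v),\ell_1,\dots,\ell_L)$, where $\ell_i$ is the total payment in box $i$ of the component of $F_i$ containing $v$, and $\ell_i=0$ if $i>d(v)$. There are at most $N=(L+1)(b+1)^L$ possible profiles. We compute the set of profiles attained by schedules, bottom-up.

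For a single node, we try all $N$ assignments and keep the profiles of those satisfying (S1).

Now take disjoint trees $A$ and $A'$ with roots $v$ and $v'$, and join them by making $v'$ a child of $v$. A schedule of the joined tree restricts to schedules of $A$ and $A'$. Conversely, take schedules of $A$ and $A'$ with profiles $(d,\ell)$ and $(d',\ell')$. In $F_i$, the new edge merges the components of $v$ and $v'$ if $i\le\min\{d,d'\}$, and otherwise changes nothing. As $\ell'_i=0$ for $i>d'$, the union of the two schedules has root deadline $d$ and loads
\[
\ell''_i=\begin{cases}\ell_i+\ell'_i&\text{if }i\le d,\\ 0&\text{if }i>d.\end{cases}
\]
It is a schedule if and only if $\min\{d,d'\}<\infty$ and $\ell''_i\le b$ for all $i$. So the profiles of the joined tree are obtained from those of $A$ and $A'$ by examining at most $N^2$ pairs.

Rooted arbitrarily, $T$ is built from single nodes by $n-1$ such joins. It has a schedule exactly when the final set of profiles is non-empty. We recover a schedule by storing, with each profile, one pair or assignment that produced it. The total time is $n\,N^{O(1)}=n(b+1)^{O(L)}$.\qed

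\section{Proof of Theorem~\ref{thm:sqrt}: Recursing on Small Auxiliary Trees}\label{sec:sqrt}

This reduction is due to~\cite{DKUZ}, who follow~\cite{CKLPV}; we describe the auxiliary tree as in~\cite{Sz25}. Let $q=2^{\lceil\sqrt{\log n}\,\rceil}$. The search proceeds in phases. A phase that starts with a candidate subtree $C$ will cost at most $\frac52\OPT(T)$, and will either find the target or leave at most $|C|/q$ candidates. Thus $\lceil\sqrt{\log n}\,\rceil$ phases suffice.

\subparagraph{The auxiliary tree.}
Root a copy of $C$. As long as possible, mark a lowest node whose remaining subtree has more than $|C|/q$ nodes, and cut that subtree off. This marks at least one and fewer than $q$ nodes, and every subtree of $C$ without marked nodes has size at most $|C|/q$.

Let $H$ be the minimal subtree of $C$ containing the marked nodes. Mark also the nodes of degree at least three in $H$. The unmarked nodes of $H$ now form fewer than $2q$ paths, called \emph{chains}. Mark one cheapest node in each chain. Suppressing the unmarked nodes of $H$, which all have degree two, gives a tree $T^*$ on the fewer than $4q$ marked nodes. A query to a marked node partitions the marked nodes in the same way in $T$ and in $T^*$.

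We have $\OPT(T^*)\le\OPT(T)$, because an optimal strategy for $T$ can be simulated in $T^*$ when the target is marked. A query to a marked node is kept. A query outside $H$ is skipped, as its reply is known. A query to an unmarked node of a chain is replaced by a query to the marked node of that chain, which costs no more and determines the original reply.

\subparagraph{A phase.}
By Theorem~\ref{thm:qptas}, we compute a $\frac32$-approximate strategy for $T^*$ in time $q^{O(\log q)}=n^{O(1)}$. We follow it in $T$ as long as at least two marked nodes are candidates. Before each query, the replies so far are those that any marked candidate would produce. So these queries form a prefix of a search in $T^*$, and they cost at most $\frac32\OPT(T)$.

If the search is not over and a marked candidate $y$ remains, we query either $y$ or all its candidate neighbors, whichever is cheaper. This costs at most $\OPT(T)$, since every search for the target $y$ must query $y$ or all its neighbors. Afterwards the target is found or no candidate is marked, so the phase has the promised effect.

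Each query is computed in polynomial time. Simulating the search for all $n$ targets produces the whole decision tree.\qed

\end{document}
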